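\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{app}{Application}
\DeclareMathOperator{\E}{\mathsf{E}}
\let\P\relax
\DeclareMathOperator{\P}{\mathsf{P}}
\DeclareMathOperator{\cov}{cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Minimax Codeword Length for Remote Generation of Continuous Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice knows a pdf $f$ on $\R^n$ and sends one prefix-free codeword to Bob, who must output an exact sample $X\sim f$ without shared randomness. Li and El Gamal showed that finite expected length suffices for the orthogonally concave pdfs with $f\le M$ and $\E\|X\|_\infty\le r$. We determine the minimax expected length of this class to within an absolute constant number of bits per coordinate, for all $n$, $M$ and $r$. In terms of $\lambda=\log(M(2r(1+1/n))^n)$, it equals $n(\lambda+\log n+\log\min\{\lambda,\sqrt n\})+O(n)$ for $\lambda\ge1$, and $n\log^+(n/\log(2/\lambda))+O(n)$ for $0<\lambda<1$. The earlier upper bound was $n\lambda+3n^2+O(n\log(\lambda+n))$, and the earlier lower bound could not exceed $\lambda+O(\log(2+\lambda+n))$. Our converse allows arbitrary decoders and rests on a Blaschke--Santal\'o inequality that holds modulo one. We also settle the bounded support case to the same accuracy, and show that no scheme exists if two modes are allowed along each axis-parallel line.
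\end{abstract}

\section{Introduction}

In one-shot remote generation, Alice and Bob fix a class $\cP$ of pdfs on $\R^n$, a prefix-free code, and a distribution $P_w$ on $\R^n$ for each codeword $w$. Alice is given $f\in\cP$ and sends a random codeword $W$ of length $L(W)$. Bob outputs $X\sim P_W$, which must have pdf $f$ exactly. They share no randomness. How large is the minimax expected length
\[
L^*(\cP)=\inf_{\text{schemes}}\ \sup_{f\in\cP}\ \E_f L(W)\,?
\]

Li and El Gamal~\cite{LE} introduced this setting. They proved that $L^*$ is finite for the class $\cP(M,r)$ of orthogonally concave pdfs with $f\le M$ and $\E\|X\|_\infty\le r$. By scaling, $L^*(\cP(M,r))$ depends only on $n$ and
\begin{equation}
\lambda=\log\big(M\,(2r(1+1/n))^n\big).\label{eq:lambda}
\end{equation}
The class is empty for $\lambda<0$. For $\lambda=0$ it contains only the uniform distribution on a cube, and nothing needs to be sent.

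The scheme of~\cite{LE} builds on the dyadic decomposition of~\cite{LEdist}. Its guarantee for $r=1$ is $n\lambda+3n^2+O(n\log(\lambda+n))$ bits~\cite[Cor.~2]{LE}. The lower bound in~\cite[Thm.~4]{LE} is a relative entropy and remains valid with common randomness, so it is smaller by a factor of about $n$ when $\lambda$ is large (see Application~\ref{app:cr}). Later work has treated the generation of several samples~\cite{CL,KTG} and has sharpened the bounds available with common randomness~\cite{SFRL,FHAL}; see~\cite{Li} for a survey. We know of no improvement on either bound of~\cite{LE} for this class.

In this paper we close the gap, up to a constant number of bits per coordinate, over the whole range of parameters.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge1$ and all $M,r$ with $\lambda>0$,
\[
\big|L^*(\cP(M,r))-n\psi_n(\lambda)\big|\le Cn,\qquad
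\psi_n(\lambda)=\begin{cases}\lambda+\log n+\log\min\{\lambda,\sqrt n\}&\text{if }\lambda\ge1,\\[1mm]
\log^+\dfrac{n}{\log(2/\lambda)}&\text{if }\lambda<1.\end{cases}
\]
\end{thm}

Thus the term $3n^2$ can be replaced by at most $\frac32n\log n+O(n)$, while the term $n\lambda$ cannot be reduced. We do not determine the coefficient of the remaining $O(n)$ term.

\begin{app}[The value of common randomness]\label{app:cr}
Every $f\in\cP(M,r)$ is within relative entropy $\lambda+\frac12\log n+O(1)$ of the pdf proportional to $e^{-n\|x\|_\infty/r}$. With common randomness, $\lambda+O(\log(2+\lambda+n))$ bits therefore suffice~\cite{HJMR,SFRL}. By Theorem~\ref{thm:main}, removing the common randomness multiplies the cost by $n$ as $\lambda\to\infty$. For fixed $\lambda>0$ and $n\to\infty$, it raises the cost from $O(\log n)$ to $n\log n+O(n)$.
\end{app}

Section~\ref{sec:upper} gives a universal scheme and proves the upper bound for $\lambda\ge1$. Section~\ref{sec:lower} proves the lower bound for $\lambda\ge13$. The remaining range needs a different scheme and a different converse, which are given in Section~\ref{sec:near}. Section~\ref{sec:bounded} treats pdfs on the unit cube and shows that orthogonal concavity cannot be relaxed to two modes per line. Three lemmas are proved in the Appendix.

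\subsection{Notation}

Logarithms and entropies are in base 2, and $\ln$ is the natural logarithm. We write $t_+=\max\{t,0\}$, $\log^+t=(\log t)_+$, $\|x\|=\|x\|_\infty$, $|A|$ for volume, $h$ for differential entropy, and $\E[Y;\mathcal E]=\E[Y\one_{\mathcal E}]$. All constants in $O(\cdot)$ are absolute, and all pdfs are Borel functions.

A set is \emph{orthogonally convex} if it meets every axis-parallel line in an interval, possibly empty. A function is \emph{orthogonally concave} if its superlevel sets are orthogonally convex.

The closed support of $P_w$ is denoted by $S_w$. Since $\P\{W=w\}P_w$ is dominated by the law of $X$, every codeword used for $f$ has $S_w$ inside the closed support of $f$.

\section{Upper Bound on Expected Codeword Length}\label{sec:upper}

We keep the decomposition of~\cite{LE}, change the code for the cubes, and sharpen the analysis of their size. The dyadic cubes of level $k\in\Z$ are the sets $2^{-k}(v+[0,1)^n)$, $v\in\Z^n$. Let $g_k(x)$ be the infimum of $f$ over the closure of the level-$k$ cube containing $x$. We encode integers by the signed Elias gamma code~\cite{Elias}, whose length at $k$ is at most $2\log(2|k|+1)+1\le|k|+4$.

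\smallskip
\noindent{\bf Dyadic scheme.}
\begin{enumerate}
\item The encoder draws $(\tilde X,Z)$ uniformly from $\{(x,z):0<z<f(x)\}$ and finds $K=\min\{k:Z\le g_k(\tilde X)\}$. It selects the level-$K$ cube $2^{-K}(V+[0,1)^n)$ containing $\tilde X$. Let $B$ be the least integer such that this cube lies in $[-2^B,2^B]^n$. The encoder sends the integers $K$ and $K+B\ge0$, followed by $V$ in $n(K+B+1)$ bits.
\item The decoder outputs a uniform point $X$ of the selected cube.
\end{enumerate}

Both $g_{k-1}$ and $g_k$ are constant on a cube of level $k$. Hence $\tilde X$ is uniform on the selected cube, and the scheme is exact as soon as $K<\infty$ almost surely. The following estimate controls $K$. Part (a) is a variant of~\cite[Lem.~1]{LEdist}, and part (b) is used in Section~\ref{sec:near}.

\begin{lem}\label{lem:erosion}
Let $f$ be orthogonally concave with $0\le f\le M$. Partition each side of a box $Q$ into intervals, and let $g(x)$ be the infimum of $f$ over the closure of the product cell containing $x$.
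\begin{enumerate}
\item[(a)] If the sides of $Q$ have length at most $\ell$ and the intervals have length at most $s$, then $\int_Q(f-g)\le2sMn\ell^{n-1}$.
\item[(b)] If each interval has length at most $s$ times its distance to the endpoints of its side, then $\int_Q(M-g)\le(1+s)^n\int_Q(M-f)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Take the infimum in the coordinates $1,\ldots,n$ in turn. Each step takes the minimum of the values at two endpoints, so it preserves measurability and unimodality in the later coordinates. At step $i$, on each line in direction $i$, every superlevel set is an interval and loses at most one cell at each end. In case (a) it loses length at most $2s$. In case (b) the length of its complement in the side grows by a factor of at most $1+s$. Integrate over the levels in $[0,M]$ and over the lines.
\end{IEEEproof}

\begin{lem}\label{lem:scale}
Let $f\le M$ be an orthogonally concave pdf with $\E\|X-\hat x\|\le r$ for some $\hat x\in\R^n$, and put
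\[
k^*=\lambda+\log(n/r)+\log\min\{1+\lambda,\sqrt n\}+8 .
\]
Then $\E K\le k^*$ and $\E(K-k^*)_+=O(\min\{n,(1+\lambda)^2\})$.
\end{lem}

The proof is in Appendix~\ref{apx:scale}. The lemma gives the following improvement of~\cite[Cor.~2]{LE}, for a scheme that knows none of $M$, $r$ and $\hat x$.

\begin{thm}\label{thm:universal}
Under the assumptions of Lemma~\ref{lem:scale}, the dyadic scheme satisfies
\[
\E L(W)\le nt+4\log(t+|\log r|)+9,
\]
where
\[
t=\lambda+\log n+\log\min\{1+\lambda,\sqrt n\}+\log(1+\|\hat x\|/r)+11 .
\]
The bound also holds, even for unbounded $f$, with $\log M$ replaced by $h(Z)$ in \eqref{eq:lambda}.
\end{thm}
\begin{IEEEproof}
Given the selected cube, $\E\|X\|\ge2^B/4$ and $\E\|X-\hat x\|\ge2^{-K}/4$. Therefore
\begin{equation}
\E2^B\le4(\|\hat x\|+r),\qquad \E2^{-K}\le4r.\label{eq:B}
\end{equation}
Lemma~\ref{lem:scale} and Jensen's inequality give $\E(K+B+1)\le t$ and
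\[
\E|K|\le k^*+2\log(1+4r)\le t+|\log r|+2 .
\]
Since $t\ge11$, each of the two integers costs at most $2\log(3(t+|\log r|))+1$ bits on average. This proves the first claim.

For the second, condition on $Z=z$. The scheme then acts on the uniform pdf over $\{f\ge z\}$, whose height $M_z$ satisfies $\E\log M_Z=h(Z)$. Apply Lemma~\ref{lem:scale} with $M_z$ and $r_z=\E[\|\tilde X-\hat x\|\mid Z=z]$. The resulting $k^*$ is a concave, nondecreasing function of $(\log M_z,r_z)$. Averaging gives $\E K\le k^*$ with $h(Z)$ in place of $\log M$, and the rest of the proof is unchanged.
\end{IEEEproof}

When the class is known, the logarithmic term can be absorbed.

\begin{cor}\label{cor:upper}
For $\lambda\ge1$, $L^*(\cP(M,r))\le n\psi_n(\lambda)+O(n)$.
\end{cor}
\begin{IEEEproof}
Scale so that $r=1$, let $k_0=\lceil k^*\rceil$, and send the integers $K-k_0$ and $B$ instead of $K$ and $K+B$. The length is at most
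\[
n(K+B+1)+|K-k_0|+|B|+8\le nk_0+(n-1)(K-k_0)+2(K-k_0)_++(n+1)B_++n+8 .
\]
By Lemma~\ref{lem:scale} and \eqref{eq:B}, its mean is at most $nk^*+O(n)$.
\end{IEEEproof}

\section{Lower Bound on Expected Codeword Length}\label{sec:lower}

We show that no choice of the distributions $P_w$ improves on cubes by more than $O(n)$ bits.

\begin{thm}\label{thm:lower}
For $\lambda\ge13$, $L^*(\cP(M,r))\ge n(\psi_n(\lambda)-18)-14$.
\end{thm}

The hard pdfs are uniform on unions of thin parallel slabs with a random normal. A codeword is useful only if its support is large and fits inside the slabs for many normals. The next lemma limits the product of these two quantities.

\begin{lem}\label{lem:santalo}
Let $X,Y$ be independent random vectors with finite differential entropies, taking values in bounded Borel sets $S,T\subset\R^n$. Let $\Delta:S\times T\to[0,\infty)$ be bounded and Borel. Suppose that for every $i$,
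\begin{equation}
\Delta(x,y')+\Delta(x',y)-\Delta(x,y)-\Delta(x',y')=(x_i-x_i')(y_i-y_i')\label{eq:mixed}
\end{equation}
whenever $x,x'\in S$ agree in the coordinates before $i$ and $y,y'\in T$ agree in the coordinates after $i$. Then
\[
\E\Delta(X,Y)\ge\frac{n}{2\pi e}\,2^{(h(X)+h(Y))/n}.
\]
\end{lem}

For such points the right side of \eqref{eq:mixed} equals $\langle x-x',y-y'\rangle$. So \eqref{eq:mixed} holds for $\Delta=u(x)+v(y)-\langle x,y\rangle$. In that case the lemma is a form of Fathi's symmetrized Talagrand inequality~\cite{Fathi}, which is dual to the functional Blaschke--Santal\'o inequality. What we need in addition is that \eqref{eq:mixed} involves only one product of coordinates, which stays small and so survives reduction modulo one. The proof, in Appendix~\ref{apx:santalo}, couples two triangular maps~\cite{Knothe} in opposite coordinate orders. It is a discrete counterpart of the time reversal used by Courtade, Fathi and Mikulincer~\cite{CFM}.

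\begin{lem}\label{lem:slabs}
Fix a code and a decoder. Let $F$ be a closed orthogonally convex subset of a cube $Q$ with $|F|\ge\beta|Q|$, and let $0<v<\beta|Q|/8$. There is a closed orthogonally convex set $A\subseteq F$ of volume $v$ such that
\begin{equation}
\sum_w2^{-L(w)}\,\frac{|S_w\cap F|}{v}\,\one\{S_w\cap F\subseteq A\}\le\frac{16}{\beta^2}\Big(\frac{4\pi e\,v}{n\beta|Q|}\Big)^n.\label{eq:slabs}
\end{equation}
\end{lem}
\begin{IEEEproof}
We may take $Q=[0,1]^n$. Put $\delta=2v/\beta<1/4$, draw $(\theta,\tau)$ uniformly from $[1/4,3/4]^n\times[0,1]$, and let
\[
A_{\theta,\tau}=\{x\in F:\ \langle\theta,x\rangle+\tau\in[0,\delta]+\Z\}.
\]
Along an axis-parallel segment in $Q$, the function $\langle\theta,x\rangle$ varies by at most $3/4<1-\delta$. So $A_{\theta,\tau}$ meets the segment in a single interval, of length at most $4\delta$. Thus it is orthogonally convex and has volume at most $8v/\beta$. Its mean volume is at least $2v$, whence
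\begin{equation}
\P\{|A_{\theta,\tau}|\ge v\}\ge\beta/8.\label{eq:vol}
\end{equation}

Fix a closed set $S\subseteq F$ with $|S|>0$. Let $T$ be the compact set of $\theta$ for which $S\subseteq A_{\theta,\tau}$ for some $\tau$, and let $\tau(\theta)$ be the least such $\tau$. A given point of $F$ is covered with probability $\delta$ for each $\theta$, so $\P\{S\subseteq A_{\theta,\tau}\}\le2^n\delta|T|$.

Suppose $|T|>0$. On $S\times T$, let $\varepsilon(x,\theta)\in[0,\delta]$ be the fractional part of $\langle\theta,x\rangle+\tau(\theta)$. For $\Delta=\delta-\varepsilon$, the two sides of \eqref{eq:mixed} agree modulo one. The left side has absolute value at most $2\delta<1/2$, and the right side at most $1/2$. Hence they are equal. The same is true for $\Delta(x,y)=\varepsilon(x,-y)$ on $S\times(-T)$. Applying Lemma~\ref{lem:santalo} to both functions, with uniform $X$ and $Y$, and adding gives $\delta\ge\frac{n}{\pi e}(|S||T|)^{1/n}$. Therefore
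\[
|S|\,\P\{S\subseteq A_{\theta,\tau}\}\le\delta\,(2\pi e\delta/n)^n.
\]
By Kraft's inequality, the left side of \eqref{eq:slabs} with $A=A_{\theta,\tau}$ has mean at most $(2/\beta)(2\pi e\delta/n)^n$. By \eqref{eq:vol}, some $A_{\theta,\tau}$ of volume at least $v$ satisfies \eqref{eq:slabs}. Intersect it with a half-space $\{x_1\le c\}$ to make its volume exactly $v$.
\end{IEEEproof}

To obtain the term $n\log\min\{\lambda,\sqrt n\}$, we spread the mass over several shells. This lowers the mass of each shell and so allows thinner slabs.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Fix a scheme. Let $N=\lfloor\min\{\lambda/13,\sqrt n\}\rfloor$. For $1\le j\le N$, put $y_j=j-(N+1)/2$ and $R_j=r2^{(3y_j-1)/n}$. Since $N^2\le n$ and $\cosh u\le e^{u^2/2}$,
\begin{equation}
\frac1N\sum_jR_j\le r2^{-1/n}\cosh\Big(\frac{3N\ln2}{2n}\Big)\le r.\label{eq:meanR}
\end{equation}
Let $Q_j=[-R_j,R_j]^n$. For $n=1$ take $F_1=Q_1$. For $n\ge2$ take
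\[
F_j=\{x\in Q_j:\ x_i\ge(1-1/n)R_j\text{ for at least two indices }i\}.
\]
These sets are closed and orthogonally convex, and
\[
|F_j|/|Q_j|\ge\tbinom n2(2n)^{-2}\big(1-\tfrac1{2n}\big)^{n-2}\ge\beta:=1/32 .
\]
If $j<j'$, every point of $F_{j'}$ has two coordinates exceeding $R_j$, because $2^{-3/n}<1-1/n$. So no axis-parallel line meets both $F_j$ and $F_{j'}$.

Put $v=1/(MN)$. Since $M(2r)^n\ge2^\lambda/e$ and $\lambda\ge13N$,
\[
\frac{v}{\beta|Q_j|}\le\frac{2^{8-\lambda-3y_j}}{N}<\frac18 .
\]
Let $A_j\subseteq F_j$ be given by Lemma~\ref{lem:slabs}, and let $f=M\one_{\bigcup_jA_j}$. This is an orthogonally concave pdf with mass $1/N$ on each $F_j$, and it belongs to $\cP(M,r)$ by \eqref{eq:meanR}. For this $f$,
\[
\P\{W=w\mid X\in F_j\}\le\frac{|S_w\cap F_j|}{v}\,\one\{S_w\cap F_j\subseteq A_j\}.
\]
Jensen's inequality and \eqref{eq:slabs} now give
\[
\E[L(W)\mid X\in F_j]\ge-\log\E[2^{-L(W)}\mid X\in F_j]\ge n\Big(\lambda+3y_j-8+\log\frac{nN}{4\pi e}\Big)-14 .
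\]
Average over $j$, using $\sum_jy_j=0$ and $N\ge\min\{\lambda,\sqrt n\}/26$.
\end{IEEEproof}

\section{Nearly Uniform Distributions}\label{sec:near}

For small $\lambda$, every pdf in the class is close to the uniform pdf on a cube. We give a scheme that exploits this, prove a matching converse, and then complete the proof of Theorem~\ref{thm:main}.

Let $Q=(-1,1)^n$. Cut $(-1,1)$ at the points $\pm(1-2^{-m})$, $m\ge0$, so that the two pieces of index $m$ have length $2^{-m-1}$. At level $k\ge0$, split each piece into $2^k$ equal intervals. Products of these intervals are the \emph{boxes} of level $k$.

\smallskip
\noindent{\bf Box scheme} (used when $\tilde X\in Q$).
\begin{enumerate}
\item The encoder finds the least $K'\ge0$ such that $f\ge Z$ on the closure of the level-$K'$ box containing $\tilde X$. It sends $K'$ in unary. For each coordinate $i$ it sends the sign, the index $m_i$ of the piece in unary, and $K'$ further bits.
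\item The decoder outputs a uniform point of the box.
\end{enumerate}
The partitions are nested, so $\tilde X$ is again uniform on the selected box.

\begin{lem}\label{lem:box}
Let $f\le M\le2/|Q|$ be an orthogonally concave pdf with $p:=\int_Q(M-f)\le5\cdot2^{-\kappa/2}$, where $\kappa\ge1$. Then
\[
\E[L(W);\tilde X\in Q]\le\P\{\tilde X\in Q\}\,n\log^+(n/\kappa)+O(n).
\]
\end{lem}
\begin{IEEEproof}
Let $k_0=\lceil\log^+(4n/\kappa)\rceil$. For $k\ge k_0$, Lemma~\ref{lem:erosion}(b) with $s=2^{-k}$ gives
\[
\P\{K'>k,\tilde X\in Q\}\le p\big((1+2^{-k})^n-1\big)\le p\,\frac{\kappa}{4}e^{\kappa/4}\,2^{k_0-k}=O(2^{k_0-k}),
\]
since $e^{1/4}<\sqrt2$. Hence $\E[K';\tilde X\in Q]\le\P\{\tilde X\in Q\}k_0+O(1)$. Also $\E[m_i;\tilde X\in Q]\le M|Q|\le2$. The codeword has $(n+1)K'+\sum_im_i+2n+1$ bits, and the claim follows.
\end{IEEEproof}

The slabs of Section~\ref{sec:lower} must occupy a small fraction of the cube, so the converse needs another construction.

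\begin{thm}\label{thm:near}
Let $0<\epsilon\le1/2$. Let $\cP$ consist of the uniform pdfs on the closed orthogonally convex subsets of a given cube that fill at least a fraction $1-\epsilon$ of it. Then
\[
L^*(\cP)\ge n\log^+\frac{n}{\log(1/\epsilon)}-O(n).
\]
\end{thm}

We remove from the cube a random family of monotone regions, in the spirit of Nazarov's random polytopes~\cite{Nazarov}. The regions are indexed by the Poisson process that underlies the functional representation of~\cite{SFRL}.

Take the cube $Q_0=[-1/2,1/2]^n$. Let $I=[-1,-1/2]\cup[1/2,1]$ and $c(s)=\ln\int_Ie^{us}\,du$, and define
\[
\phi(x,\theta)=\langle\theta,x\rangle-\sum_ic(x_i),\qquad x\in Q_0,\ \theta\in I^n .
\]
We have $c(0)=c'(0)=0$ and $0\le c''\le1$, so $|c'|\le1/2$ on $[-1/2,1/2]$. Thus $\phi$ is monotone in each $x_i$. Moreover, $\phi\le n/2$ and $\int_{I^n}e^{\phi(x,\theta)}d\theta=1$.

Let $\Pi$ be a Poisson process on $I^n\times\R$ with intensity $\gamma e^{-\xi}\,d\theta\,d\xi$, where $\gamma=\epsilon/4$. Put
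\[
D(x)=-\max_{(\theta,\xi)\in\Pi}\big(\xi+\phi(x,\theta)\big),\qquad A=\{x\in Q_0:D(x)\ge0\}.
\]
Then $A$ is closed and orthogonally convex, and $\P\{D(x)\ge d\}=\exp(-\gamma e^d)$ for every $x$.

Fix a scheme. Only codewords for which $P_w$ has a bounded density supported in $Q_0$ can be used, and we discard the others. Let $\sigma_w\le1$ be the reciprocal of the essential supremum of this density. When $S_w\subseteq A$, let $d_w=\max\{1,\lceil\int D\,dP_w\rceil\}$.

\begin{lem}\label{lem:poisson}
There is an absolute constant $c_0\ge1$ such that, for every $w$ and every integer $d\ge1$,
\[
\sigma_w\,\P\{S_w\subseteq A,\ d_w=d\}\le(c_0d/n)^n.
\]
\end{lem}

The proof is in Appendix~\ref{apx:poisson}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:near}]
We may assume $\log(1/\epsilon)\le n$. The three random variables
\[
|Q_0\setminus A|,\qquad\int_{Q_0}D_+,\qquad\sum_{w:\,S_w\subseteq A}2^{-L(w)}\sigma_w(n/c_0)^nd_w^{-n-2}
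\]
have means at most $\gamma$, $\ln(1/\gamma)+1$ and $\pi^2/6$. The last bound follows from Lemma~\ref{lem:poisson} and Kraft's inequality. By Markov's inequality, there is a realization of $\Pi$ for which they are at most $\epsilon$, $4\ln(1/\gamma)+4$ and $4$, respectively.

Fix this realization and let $f=\one_A/|A|\le2$. Then $\P\{W=w\}\le2\sigma_w\one\{S_w\subseteq A\}$, so
\[
\E\big[2^{-L(W)}(n/c_0)^nd_W^{-n-2}\big]\le8 .
\]
Also $\E d_W\le1+\E D(X)=O(\log(1/\epsilon))$. Jensen's inequality gives
\[
\E L(W)\ge n\log(n/c_0)-(n+2)\log\E d_W-3\ge n\log\frac n{\log(1/\epsilon)}-O(n).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower} cover $\lambda\ge13$. Since $L^*$ is nondecreasing in $\lambda$, it remains to prove both bounds for $0<\lambda\le1$. Scale so that $M=2^{-n}$, hence $r=2^{\lambda/n}n/(n+1)$. Put $\kappa=\log(2/\lambda)$.

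\emph{Upper bound.} For $f\in\cP(M,r)$,
\[
\E(\|X\|-1)_+\le\int(f-M\one_Q)(\|x\|-1)\,dx\le r-\frac n{n+1}\le\frac\lambda n .
\]
Splitting at $\|X\|=1+\sqrt\lambda/n$ gives
\[
p=\P\{X\notin Q\}\le(1+\sqrt\lambda/n)^n-1+\sqrt\lambda\le3\sqrt\lambda\le5\cdot2^{-\kappa/2}.
\]
The encoder uses one bit to say whether $\tilde X\in Q$, and if so it uses the box scheme. Otherwise it selects the dyadic cube of level $K_+$ containing $\tilde X$, which lies outside $Q$ up to a null set. It sends $K_+$ and the exponent $B$ of this cube in unary, followed by $n(K_++B+1)$ bits. Here $1\le B\le\log(4\|\tilde X\|)$, and $\E(K-\log n)_+=O(1)$ by Lemma~\ref{lem:scale}. With Lemma~\ref{lem:box},
\[
\E L(W)\le(1-p)n\log^+(n/\kappa)+pn\log n+O(n)\le n\log^+(n/\kappa)+np\log\kappa+O(n),
\]
and $p\log\kappa=O(1)$.

\emph{Lower bound.} Let $\epsilon=\lambda^2/8$ and $R=(1-\epsilon)^{-1/n}$. If $A$ fills at least a fraction $1-\epsilon$ of $[-R,R]^n$, its uniform pdf is at most $M$. For $U$ uniform on this cube, $1-\|U\|/R$ has mean $1/(n+1)$ and second moment at most $2/(n+1)^2$. By the Cauchy--Schwarz inequality,
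\[
\E[\|U\|\mid U\in A]\le R\,\frac{n+\sqrt{2\epsilon}}{n+1}\le\frac n{n+1}\,e^{(\lambda^2/7+\lambda/2)/n}\le r .
\]
So $\cP(M,r)$ contains the class in Theorem~\ref{thm:near}, and $\log(1/\epsilon)\le3\kappa$.
\end{IEEEproof}

\section{Bounded Support Distributions}\label{sec:bounded}

Let $\mathscr B(M)$ be the class of orthogonally concave pdfs on $[0,1]^n$ with $f\le M$. For this class, \cite[Thm.~3]{LE} gives $n\log(nM)+O(n+\log\log(2M))$ bits. The leading terms turn out to be optimal for $M\ge2$, but not as $M\to1$.

\begin{thm}\label{thm:bounded}
For all $n\ge1$ and $M>1$,
\[
L^*(\mathscr B(M))=n\log^+\frac{n}{\log\frac M{M-1}}+O(n).
\]
For $M>8$, more explicitly,
\[
n\log\frac{nM}{4\pi e}-4\le L^*(\mathscr B(M))\le n\log(16nM)+4 .
\]
\end{thm}
\begin{IEEEproof}
Lemma~\ref{lem:erosion}(a) gives $\P\{K>k\}\le2^{1-k}nM$ for $k\ge0$. Let $k_0=\lceil\log(nM)\rceil$ and use the dyadic cube of level $\max\{K,k_0\}$. Send $(K-k_0)_+$, whose mean is at most $3$, in unary, followed by the position in fixed length. This proves the explicit upper bound, for every $M$. The explicit lower bound follows from Lemma~\ref{lem:slabs} with $F=[0,1]^n$, $\beta=1$ and $v=1/M$, by Jensen's inequality as before.

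For $M\le2$, apply Lemma~\ref{lem:box}, after rescaling, with $\kappa=\log\frac M{M-1}$, and apply Theorem~\ref{thm:near} with $\epsilon=1-1/M$. Monotonicity in $M$ covers $2\le M\le8$. Finally, $\log\frac M{M-1}$ lies between $1/M$ and $2/M$ for $M\ge2$.
\end{IEEEproof}

The factor $n$ in front of $\log M$ is needed even for quasiconcave pdfs. For $M>8(n+1)$, take $v=(n+1)/M$ in Lemma~\ref{lem:slabs}. The set constructed there is a union of at most $n+1$ convex polytopes. The uniform pdf on the largest one is at most $M$ and satisfies $\P\{W=w\}\le M|S_w|\one\{S_w\subseteq A\}$, so it requires $n\log M-O(n)$ bits.

Finally, we show that the shape assumption cannot be weakened from one interval per line to two.

\begin{prop}
Let $n\ge2$ and $0<\epsilon<1$. No scheme, even with infinite expected length, generates the uniform pdfs on all closed sets $A\subseteq[0,1]^n$ of volume at least $1-\epsilon$ that meet each axis-parallel line in at most two intervals.
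\end{prop}
\begin{IEEEproof}
List the supports as $S_1,S_2,\ldots$ and put $O_0=(0,1)^n$. If $S_j$ misses the open set $O_{j-1}$, let $O_j=O_{j-1}$. Otherwise choose an open cube $H_j\subseteq O_{j-1}$ that meets $S_j$ and has side at most $\epsilon2^{-j}/n$. Form $O_j$ by deleting from $O_{j-1}$ every point with some coordinate in the closure of the corresponding side of $H_j$.

No axis-parallel line meets two of the cubes $H_j$. The set $A=[0,1]^n\setminus\bigcup_jH_j$ contains $O=\bigcap_jO_j$, and $|O|\ge1-\epsilon$, so $A$ is of the stated kind. A codeword used for $A$ has $S_j\subseteq A$, so no cube was chosen at step $j$, and $S_j$ misses $O$. Bob therefore never outputs a point of $O$, a contradiction.
\end{IEEEproof}

\appendix

\subsection{Proof of Lemma~\ref{lem:scale}}\label{apx:scale}

For $n=1$, Lemma~\ref{lem:erosion}(a) gives $\P\{K>k\}\le2^{1-k}M\le2^{\lambda-k}/r$, which implies both claims. Assume $n\ge2$.

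Define $R_j$ for $j\ge0$ by $M(2R_j)^n=2^j$, so that $r=2^{\lambda/n}R_0n/(n+1)$. Let $\rho=\|\tilde X-\hat x\|$, $J=\min\{j\ge0:\rho\le R_j\}$ and $\mu=1+\lambda$. Since $\P\{\rho\le u\}\le(u/R_0)^n$,
\[
\E\max\{\rho,R_0\}\le r+R_0/(n+1)\le2^{\lambda/n}R_0 .
\]
As $R_J\le2^{1/n}\max\{\rho,R_0\}$, it follows that
\begin{equation}
\E2^{(J-\mu)/n}\le1,\qquad\E J\le\mu.\label{eq:J}
\end{equation}

The level-$k$ cubes meeting $\{x:\|x-\hat x\|\le R_j\}$ form a box with sides at most $2R_j+2^{1-k}$. If $2^{-k}\le R_j/n$, Lemma~\ref{lem:erosion}(a) gives
\[
\P\{K>k,\ J=j\}\le en2^{j-k}/R_j .
\]
Let $(q_j)_{j\ge0}$ be a positive pmf, and put $\kappa_j=\log(n2^j/(R_jq_j))$. For $u\ge0$, take $k=\lceil\kappa_j+u\rceil$ and sum over $j$ to get $\P\{K>\kappa_J+u+1\}\le e2^{-u}$. Hence
\begin{equation}
\E(K-\kappa_J)_+\le1+2\log e<4.\label{eq:over}
\end{equation}
With $\alpha=1-1/n$, we also have
\[
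\kappa_J\le\log(n/r)+\lambda+1+\alpha(J-\mu)+\log(1/q_J).
\]
By \eqref{eq:over}, it suffices to choose $q$ so that
\[
\alpha(J-\mu)+\log(1/q_J)\le\log(7\min\{\mu,\sqrt n\})+G,
\]
where $\E G\le0$ and $\E G_+=O(\min\{\mu^2,n\})$.

If $\mu\le\sqrt n$, take $q_j=\mu^j/(\mu+1)^{j+1}$. Then $\log(1/q_J)\le\log(e(\mu+1))+(J-\mu)(\log e)/\mu$. By \eqref{eq:J}, we can use $G=(\alpha+(\log e)/\mu)(J-\mu)$, with $\E G_+\le3\mu$.

If $\mu>\sqrt n$, put $u_j=(j-\mu)(\ln2)/n$ and $q_j=\Gamma^{-1}\exp((n-1)(u_j+1-e^{u_j}))$, where $\Gamma$ normalizes. The summand defining $\Gamma$ is unimodal and at most $1$. Comparison with an integral and Stirling's bound give
\[
\Gamma\le1+\frac n{\ln2}\cdot\frac{(n-1)!\,e^{n-1}}{(n-1)^n}\le1+\frac{en}{\sqrt{n-1}\,\ln2}\le7\sqrt n .
\]
Now $\alpha(J-\mu)+\log(1/q_J)=\log\Gamma+G$ with $G=(n-1)(\log e)(e^{u_J}-1)$. By \eqref{eq:J}, $\E G\le0$ and $\E G_+\le n\log e$. \hfill$\blacksquare$

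\subsection{Proof of Lemma~\ref{lem:santalo}}\label{apx:santalo}

We start in dimension one. Let $a,b$ be the quantile functions of bounded random variables with finite differential entropies $h_a,h_b$, and let $U$ be uniform on $(0,1)$. We claim that
\begin{equation}
\cov(a(U),b(U))\ge2^{h_a+h_b}/(2\pi e).\label{eq:oned}
\end{equation}
Almost everywhere, $a'$ is the reciprocal of the density at $a$, so $h_a=\E\log a'(U)$, and likewise for $b$. Hoeffding's covariance identity gives
\[
\cov(a(U),b(U))=\iint(\min\{s,t\}-st)\,da(s)\,db(t)\ge\iint(\min\{s,t\}-st)\,a'(s)b'(t)\,ds\,dt .
\]
Let $q$ be the standard Gaussian quantile function. Since $\cov(\one\{U>s\},q(U))=1/q'(s)$, the function $(\min\{s,t\}-st)q'(s)q'(t)$ is a pdf on $(0,1)^2$ with uniform marginals. Apply Jensen's inequality under this pdf. The logarithm of the last integral is at least $\E\log(a'/q')(U)+\E\log(b'/q')(U)=h_a+h_b-\log(2\pi e)$, which proves \eqref{eq:oned}.

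Now let $\Phi:(0,1)^n\to\R^n$ generate the law of $X$ by successive conditional quantiles in the order $1,\ldots,n$. Let $\Psi$ generate the law of $Y$ in the order $n,\ldots,1$. Thus $\Phi_i$ depends only on $u_1,\ldots,u_i$, and $\Psi_i$ only on $u_i,\ldots,u_n$. For independent uniform vectors $U,U'$, put
\[
e_i=\E\Delta\big(\Phi(U),\Psi(U_1,\ldots,U_i,U'_{i+1},\ldots,U'_n)\big).
\]
Then $e_0=\E\Delta(X,Y)$ and $e_n\ge0$.

Fix $i$ and condition on all variables except $U_i,U_i'$. Write $x(s)$ and $y(s)$ for the values of $\Phi$ and $\Psi$ when their $i$th argument is $s$. The coordinates of $x(s)$ before $i$, and those of $y(s)$ after $i$, do not depend on $s$. Almost surely $x(U_i),x(U_i')\in S$ and $y(U_i),y(U_i')\in T$. Symmetrizing in $U_i,U_i'$ and using \eqref{eq:mixed} gives
\[
e_{i-1}-e_i=\tfrac12\E\big[(x_i(U_i)-x_i(U_i'))(y_i(U_i)-y_i(U_i'))\big].
\]
This is the mean of the conditional covariance of $x_i(U_i)$ and $y_i(U_i)$. The functions $x_i(\cdot)$ and $y_i(\cdot)$ are the conditional quantile functions of $X_i$ given $X_{<i}$ and of $Y_i$ given $Y_{>i}$. By \eqref{eq:oned} and Jensen's inequality,
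\[
e_{i-1}-e_i\ge2^{h(X_i|X_{<i})+h(Y_i|Y_{>i})}/(2\pi e).
\]
Sum over $i$, and apply the inequality of arithmetic and geometric means and the chain rule. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:poisson}}\label{apx:poisson}

Write $S=S_w$ and $\sigma=\sigma_w$. We may assume $d\le n$ and $\sigma\ge(d/n)^n$. Put $\phi^*(\theta)=\max_{x\in S}\phi(x,\theta)$ and $\Delta(x,\theta)=\phi^*(\theta)-\phi(x,\theta)$. On $S\times I^n$, the function $\Delta$ is nonnegative and has the form $u(x)+v(\theta)-\langle x,\theta\rangle$.

\emph{Step 1: few points of $\Pi$ come close to $S$.} The event $S\subseteq A$ says that no point of $\Pi$ has $\xi+\phi^*(\theta)>0$. Its probability is $e^{-\nu}$, where $\nu=\gamma\int e^{\phi^*}d\theta$. Call a point \emph{near} if $-2d\le\xi+\phi^*(\theta)\le0$. The number $N$ of near points is Poisson with mean $(e^{2d}-1)\nu$ and is independent of this event. Hence $\E[(1+e^{-2d})^N;S\subseteq A]\le1$. For $N_0=n^2e^{2d}$, we get
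\[
\P\{S\subseteq A,\ N>N_0\}\le2^{-n^2}\le(d/n)^n.
\]

\emph{Step 2: one near point is close to much of $S$.} Suppose $S\subseteq A$, $d_w=d$ and $N\le N_0$. By Markov's inequality, $P_w\{D\le2d\}\ge1/2$. For each $x\in S$ with $D(x)\le2d$, the point of $\Pi$ attaining the maximum in $D(x)$ is near and has $\Delta(x,\theta)\le2d$. So some near point has $\theta$ in the set
\[
T=\big\{\theta\in I^n:\ P_w\{x:\Delta(x,\theta)\le2d\}\ge1/(2N_0)\big\}.
\]
The mean number of near points with $\theta\in T$ is at most $e^{2d+n/2}|T|\le e^{3n}|T|$. It therefore suffices to show that
\begin{equation}
(\sigma|T|)^{1/n}=O(d/n).\label{eq:goal}
\end{equation}

\emph{Step 3: proof of \eqref{eq:goal}.} Assume $|T|>0$ and let $Y$ be uniform on $T$. Given $Y$, let $X_1,X_2,\ldots$ be i.i.d.\ from $P_w$ conditioned on $\{\Delta(\cdot,Y)\le2d\}$. Put $\eta=\log(2N_0)$. The conditional law of $X_1$ is at most $2^\eta P_w$, so
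\[
I(X_1;Y)\le\eta,\qquad h(X_1|Y)\ge\log\sigma-\eta .
\]
Lemma~\ref{lem:santalo} does not apply directly, because $X_1$ and $Y$ are dependent. We remove their correlation by conditioning on a partial sum $\Sigma_j=X_1+\cdots+X_j$.

Let $k=2+\lfloor\log(n/d)\rfloor$. As in the entropy argument of Kaimanovich and Vershik~\cite{KV}, $I(X_1;\Sigma_j|Y)=h(\Sigma_j|Y)-h(\Sigma_{j-1}|Y)$. Therefore
\[
\sum_{j=2}^kI(X_1;\Sigma_j|Y)=h(\Sigma_k|Y)-h(X_1|Y)\le n\log k+n\log(n/d)+\eta .
\]
Choose $2\le j\le k$ with $I(X_1;\Sigma_j|Y)\le2n+\eta$. Then
\[
h(X_1|\Sigma_j)\ge h(X_1|\Sigma_j,Y)\ge\log\sigma-2\eta-2n,\qquad h(Y|\Sigma_j)\ge\log|T|-k\eta,
\]
where the second bound uses $I(Y;\Sigma_j)\le jI(Y;X_1)$. Since $(k+2)\eta=O((1+\log(n/d))(d+\log n))=O(n)$,
\[
h(X_1|\Sigma_j)+h(Y|\Sigma_j)\ge\log(\sigma|T|)-O(n).
\]

By exchangeability, $\E[X_1|\Sigma_j,Y]=\Sigma_j/j$. Thus $X_1$ and $Y$ are uncorrelated given $\Sigma_j$. Because of the form of $\Delta$, the value of $\E[\Delta(X_1,Y)|\Sigma_j]$ does not change if the conditional law of $(X_1,Y)$ is replaced by the product of its marginals. Apply Lemma~\ref{lem:santalo} for almost every value of $\Sigma_j$, and then Jensen's inequality:
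\[
2d\ge\E\Delta(X_1,Y)\ge\frac n{2\pi e}\,2^{(h(X_1|\Sigma_j)+h(Y|\Sigma_j))/n}.
\]
This proves \eqref{eq:goal}. \hfill$\blacksquare$

\end{document}
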